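\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
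\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}

\title[Dixmier's problem and the continuum hypothesis]
{Dixmier's problem about spectra of $C^*$-algebras\\
is equivalent to the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dixmier's problem asks whether all simple separable non-type-I
$C^*$-algebras have isomorphic spectra, each spectrum carrying its
quotient Borel $\sigma$-algebra. Lupini showed that the answer is
positive under the continuum hypothesis and negative in the iterated
Sacks model, and asked whether a positive answer implies the continuum
hypothesis. We prove that it does, so the two statements are equivalent
in ZFC. A single pair of simple exact algebras detects the continuum
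hypothesis in this way, as does the pair of equivalence relations
$E_0$, $E_\infty$.

We also construct a model of ZFC in which every measurable map between
spectra of separable $C^*$-algebras has a Borel lift. In that model the
measurable and the Borel-definable classifications of spectra coincide.
The same holds there for countable Borel equivalence relations.
It follows that Kechris's question, whether their quotient Borel spaces
determine them up to Borel bireducibility, is independent of ZFC.
\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be a separable $C^*$-algebra. We write $\Irr(D)$ for the
standard Borel space of its irreducible representations, $E_D$ for
unitary equivalence, and $Q_D=\Irr(D)/E_D$ for the spectrum. A subset of
$Q_D$ is \emph{measurable} if its preimage in $\Irr(D)$ is Borel. Two
spectra can be compared in two ways. They are \emph{measurably
isomorphic} if some bijection preserves measurable sets in both
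directions. They are \emph{Borel-definably isomorphic} if the bijection
and its inverse can moreover be induced by Borel maps on
representations. We determine exactly when the first comparison
identifies all non-type-I spectra, and we show that it is consistent
for the two comparisons to agree.

\subsection{Dixmier's question}

By Glimm's theorem \cite{Glimm}, $Q_D$ is standard Borel precisely when
$D$ is type I. According to Elliott \cite{Elliott}, who settled the AF
case, Dixmier asked in 1967 whether the remaining simple algebras all
have isomorphic spectra; see also \cite[Problem~8]{Farah} and
\cite[Remark~2.1]{Thomas}. Following \cite{Lupini}, let $\Phi$ be the
statement that all simple separable non-type-I $C^*$-algebras have
measurably isomorphic spectra.

Lupini \cite{Lupini} proved that $\Phi$ is independent of ZFC. It
follows from the continuum hypothesis (CH), and it fails in the iterated
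Sacks model. The counterexample in that model compares the CAR algebra
$A=M_{2^\infty}$ with a nonexact algebra. The same paper refutes the
Borel-definable version in ZFC, by comparing $A$ with the simple exact
algebra
\[
 B=C(K)\rtimes_r\Gamma,\qquad \Gamma=\SL_3(\Z),\qquad K=\SL_3(\Z_2),
\]
where $\Z_2$ denotes the $2$-adic integers and $\Gamma$ acts by left
translation. It leaves open whether $Q_A$ and $Q_B$ can fail to be
measurably isomorphic in a model of ZFC, and it asks whether $\Phi$
implies CH \cite[Question~20.1]{Lupini}.

\subsection{The measurable formulation: equivalence with CH}

Our main theorem answers both questions. A \emph{measurable embedding}
is a measurable isomorphism onto a measurable subset. As usual, $E_0$
is eventual equality on $2^\N$, and $E_\infty$ is the orbit relation of
the shift action of the free group $\F_2$ on $2^{\F_2}$.

\begin{introtheorem}\label{intro:A}
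In ZFC, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The continuum hypothesis.
\item All separable non-type-I $C^*$-algebras have measurably
isomorphic spectra.
\item The statement $\Phi$.
\item $Q_B$ and $Q_A$ are measurably isomorphic.
\item $Q_B$ embeds measurably in the spectrum of some separable nuclear
$C^*$-algebra.
\item The unitary duals of $\F_\infty$ and
$\bigoplus_\N\operatorname{Sym}(3)$ are measurably isomorphic.
\item The quotient spaces of $E_\infty$ and $E_0$ are measurably
isomorphic.
\end{enumerate}
\end{introtheorem}

The implications from (i) are Lupini's, and we quote them. The converses
are new. They use no forcing, and rest on the following principle.
Here $\Delta$ is equality on $2^\N$, and an \emph{orbit relation} is a
Borel equivalence relation induced by a Borel action of a Polish group.

\begin{introtheorem}\label{intro:B}
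Assume that CH fails. Let $E$ be a Borel equivalence relation on $X$ and
$F$ an orbit relation on $Y$. Suppose that
$(2^\N\times X)/(\Delta\times E)$ embeds measurably in $Y/F$. Then for
every Borel probability $\lambda$ on $X^2$ there is a Borel map
$u:X\to Y$ such that
\begin{equation}\label{eq:ae}
 x\mathrel Ex'\iff u(x)\mathrel Fu(x')
 \qquad\text{for $\lambda$-almost every }(x,x').
\end{equation}
\end{introtheorem}

The proof starts from a device of \cite[Lemma~15.1]{Lupini}, a family
of smooth sets inside a product with a space of Cantor embeddings.
We enlarge that space so that each of its points also codes a candidate
for $u$. Failure of CH bounds the Borel ranks of $\aleph_2$ local lifts.
We then find a point whose own candidate is correct at a pair chosen in
advance to refute it. For a related use of Borel rank in the plane, see
Cicho\'n--Pawlikowski \cite{CP}; for another lifting statement
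equivalent to CH, see Balcerzak--G\l\k{a}b \cite{BG}.

\subsection{The two formulations: a lifting theorem}

Under CH, the measurable structure distinguishes no two non-type-I
spectra. Our second main result is that the opposite extreme is also
consistent.

\begin{introtheorem}\label{intro:C}
Every model of ZFC+CH has a ccc extension in which
$2^{\aleph_0}=\aleph_2$ and the following holds. Let $F$ on $Y$ be either
$E_D$, for a separable $C^*$-algebra $D$, or a countable Borel
equivalence relation. Then every measurable map from a standard Borel
space to $Y/F$ has a Borel lift.

In particular, in this extension every measurable isomorphism between
spectra of separable $C^*$-algebras is Borel-definable.
\end{introtheorem}

Kechris asked whether two countable Borel equivalence relations are Borel
bireducible exactly when their quotient Borel spaces are isomorphic
\cite[Problem~2.34]{KechrisCBER}. The answer is negative under CH
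\cite[Corollary~14.5]{Lupini}. Theorem~\ref{intro:C} gives a model with a
positive answer, so the question is independent of ZFC
(Corollary~\ref{cor:kechris}).

The contrast between CH and Borel liftings is familiar from corona
rigidity \cite{FGVV}. Our model is an iteration of Suslin ccc forcing in
the sense of Judah--Shelah \cite{JS}. Each iterand adds a compact set of
pairwise inequivalent pure states; compare Geschke's forcing for
independent sets in graphs \cite{Geschke}. The reflection step is
modeled on the theorem of Kunen--Miller \cite{KM} that, consistently, a
set whose compact pieces are all $\Sig^1_2$ is itself $\Sig^1_2$.
The conclusion of Theorem~\ref{intro:C} does not follow from
$\neg\mathrm{CH}$ (Remark~\ref{rem:luzin}). We do not know whether
$\neg\mathrm{CH}$ suffices for the two notions of isomorphism to give the
same classification of all spectra.

\subsection{Proof dependencies}

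Section~\ref{sec:prelim} collects facts about quotients and spectra.
Section~\ref{sec:diagonal} proves Theorem~\ref{intro:B}.
Section~\ref{sec:obstruction} finds a measured obstruction in the
spectrum of $B$ and deduces Theorem~\ref{intro:A}.
Sections~\ref{sec:forcing} and~\ref{sec:lifting} prove
Theorem~\ref{intro:C}; they do not depend on
Sections~\ref{sec:diagonal} and~\ref{sec:obstruction}.
Section~\ref{sec:questions} lists what remains open.

\section{Quotient measurable spaces and Borel lifts}\label{sec:prelim}

\subsection{Quotients}

Equivalence relations are defined on standard Borel spaces, and their
quotients carry the quotient $\sigma$-algebra. Equality, and more
generally every countable Borel equivalence relation, is an orbit
relation. A \emph{Borel lift} of $g:Z\to Y/F$ is a Borel map $f:Z\to Y$
with $g(z)=[f(z)]_F$ for all $z$. A Borel lift of a map on $X/E$ is a
Borel lift of its composite with the quotient map.

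\begin{lemma}[Inverse lifts]\label{lem:inverse}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item A Borel reduction from an orbit relation to a Borel equivalence
relation induces a measurable embedding of quotients. The inverse map on
its image has a Borel lift.
\item Let $F$ be an orbit relation on $Y$ and $Z$ a standard Borel space.
If $g:Z\to Y/F$ is such that
$\gr(g)=\{(z,y):g(z)=[y]_F\}$ is Borel, then $g$ has a Borel lift.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is \cite[Lemmas~2.3 and~2.4]{Lupini}. For (ii), let the group
inducing $F$ act on the second coordinate of $\gr(g)$. Projection onto
$Z$ reduces the resulting orbit relation to equality. Apply (i).
\end{proof}

The next lemma is a special case of the local lifting argument in
\cite[Lemma~15.2]{Lupini}. We abbreviate $h([(w,x)])$ to $h(w,x)$.

\begin{lemma}[Lifts along Borel graphs]\label{lem:graphs}
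Let $T$ be a standard Borel space, $E$ a Borel equivalence relation on
$X$, and $F$ an orbit relation on $Y$. Let
$h:(T\times X)/(\Delta_T\times E)\to Y/F$ be a measurable embedding,
where $\Delta_T$ is equality on $T$. For every Borel $\phi:T\to X$, the
map $w\mapsto h(w,\phi(w))$ has a Borel lift.
\end{lemma}
\begin{proof}
The map $w\mapsto(w,\phi(w))$ reduces $\Delta_T$ to $\Delta_T\times E$.
By Lemma~\ref{lem:inverse}(i), $g(w)=h(w,\phi(w))$ is a measurable
embedding of $T$ in $Y/F$. Hence $y\mapsto g^{-1}([y]_F)$ is a Borel map
on a Borel subset of $Y$. Its graph, with the coordinates exchanged, is
$\gr(g)$. Apply Lemma~\ref{lem:inverse}(ii).
\end{proof}

\subsection{Spectra}

We use the following known facts about separable $C^*$-algebras.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{f:orbit} $E_D$ is an orbit relation, and unitary
intertwiners of equivalent irreducible representations can be chosen in
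a Borel way. The GNS construction identifies $Q_D$ with the quotient of
the pure-state space $P(D)$, with Borel lifts in both directions
\cite[Lemma~2.6 and Proposition~2.8]{Lupini}.
\item\label{f:universal} $E_D\le_BE_{C^*(\F_\infty)}$ for every $D$
\cite[Lemma~12.1]{Lupini}. Also $E_0\le_BE_A$
\cite[Section~8.4]{Lupini}, and every countable Borel equivalence
relation is Borel reducible to $E_\infty$ \cite[Proposition~1.8]{DJK}.
\item\label{f:B} The algebra $B$ is simple, unital, exact and not of
type I. The orbit relation of $\Gamma\curvearrowright K$ is Borel
reducible to $E_B$ \cite[Propositions~6.2 and~6.3]{Lupini}.
\item\label{f:CH} Under CH, all separable non-type-I spectra and all
quotients of nonsmooth countable Borel equivalence relations are
measurably isomorphic to $2^\N/E_0$
\cite[Theorem~14.2 and Corollaries~14.5 and~14.6]{Lupini}.
\end{enumerate}

\section{A diagonal argument when CH fails}\label{sec:diagonal}

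\begin{proof}[Proof of Theorem~\ref{intro:B}]
If $X$ is countable, restrict the embedding to one fiber and choose
representatives. So we may assume $X=2^\N$. Let $T$ be the Polish space
of pairs $w=(e,d)$ of continuous maps $2^\N\to2^\N$ with $e$ injective.
As $T$ is Borel isomorphic to $2^\N$, there is a measurable embedding
$h:(T\times X)/(\Delta_T\times E)\to Y/F$. Injectivity gives
\begin{equation}\label{eq:inj}
 h(w,x)=h(w,x')\iff x\mathrel Ex'\qquad(w\in T,\ x,x'\in X).
\end{equation}
Suppose that no Borel map $u$ satisfies \eqref{eq:ae}.

\smallskip\noindent
\emph{1. Bounding the Borel rank.}
There are Borel maps $U_\alpha:2^\N\times T\to Y$, $\alpha<\omega_1$,
such that every Borel map $T\to Y$ equals $U_\alpha(p,\cdot)$ for some
$\alpha$ and $p$. To obtain them, view $Y$ as a Borel subset of $2^\N$,
use a universal $\Sig^0_{1+\alpha}$ set for each output coordinate, and
replace values outside $Y$ by a fixed point of $Y$.

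For $t\in2^\N$ and $w=(e,d)$, let $\phi_t(w)=e^{-1}(t)$ if $t$ is in the
range of $e$, and let $\phi_t(w)$ be a fixed point of $X$ otherwise. Each
$\phi_t$ is Borel. By Lemma~\ref{lem:graphs} there are
$\alpha(t)<\omega_1$ and $p_t\in2^\N$ such that
\begin{equation}\label{eq:local}
 [U_{\alpha(t)}(p_t,w)]_F=h(w,\phi_t(w))\qquad(w\in T).
\end{equation}
Since $2^{\aleph_0}>\aleph_1$, there is $\alpha$ for which
$Z=\{t:\alpha(t)=\alpha\}$ has cardinality greater than $\aleph_1$.
Put $U=U_\alpha$.

\smallskip\noindent
\emph{2. Choosing counterexamples.}
To $w=(e,d)\in T$ attach the map
\[
 u_w:X\to Y,\qquad u_w(x)=U(d(x),w).
\]
This is jointly Borel in $w$ and $x$. The set of triples $(w,x,x')$ for
which the equivalence in \eqref{eq:ae} fails with $u=u_w$ is therefore
Borel. By our assumption, its section at each $w$ has positive
$\lambda$-measure. Large-section uniformization
\cite[Corollary~18.7]{Kechris} gives Borel maps $\psi_0,\psi_1:T\to X$
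such that, for every $w\in T$,
\begin{equation}\label{eq:bad}
 \neg\bigl(\psi_0(w)\mathrel E\psi_1(w)\iff
       u_w(\psi_0(w))\mathrel Fu_w(\psi_1(w))\bigr).
\end{equation}
Apply Lemma~\ref{lem:graphs} again to get Borel maps $g_0,g_1:T\to Y$
with $[g_i(w)]_F=h(w,\psi_i(w))$.

\smallskip\noindent
\emph{3. A perfect set of compatible codes.}
Let $C$ be the set of pairs $(t,p)\in2^\N\times2^\N$ such that, for all
$w=(e,d)\in T$ and $i\in\{0,1\}$,
\begin{equation}\label{eq:C}
 e(\psi_i(w))=t\quad\Longrightarrow\quad U(p,w)\mathrel Fg_i(w).
\end{equation}
This set is coanalytic. It contains $(t,p_t)$ for every $t\in Z$.
Indeed, $e(\psi_i(w))=t$ implies $\phi_t(w)=\psi_i(w)$, and then
\eqref{eq:local} gives the conclusion of \eqref{eq:C}.

A coanalytic set is a union of $\aleph_1$ Borel sets. Since
$|Z|>\aleph_1$, some Borel $C'\subseteq C$ has uncountable projection to
the first coordinate. That projection contains a Cantor set. A Baire
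measurable uniformization of $C'$ over it \cite[Theorem~18.1]{Kechris}
is continuous on a smaller Cantor set. Thus there is
$w_*=(e_*,d_*)\in T$ with
\[
 (e_*(x),d_*(x))\in C\qquad(x\in2^\N).
\]

\smallskip\noindent
\emph{4. Evaluation at $w_*$.}
Put $x_i=\psi_i(w_*)$. Apply \eqref{eq:C} to the pair
$(t,p)=(e_*(x_i),d_*(x_i))$, with $w=w_*$. The hypothesis of the
implication holds, so
\[
 [u_{w_*}(x_i)]_F=[U(d_*(x_i),w_*)]_F=[g_i(w_*)]_F=h(w_*,x_i)
 \qquad(i=0,1).
\]
By \eqref{eq:inj}, $x_0\mathrel Ex_1$ if and only if
$u_{w_*}(x_0)\mathrel Fu_{w_*}(x_1)$. This contradicts \eqref{eq:bad}.
\end{proof}

\section{The simple crossed product and the continuum hypothesis}
\label{sec:obstruction}

To apply Theorem~\ref{intro:B} to $B$, we need a perfect family of
disjoint copies of one obstruction inside its spectrum. The Haar-measure
obstruction of \cite{Lupini} gives only one copy. We use instead
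translates of an affine subgroup of $K$.

\subsection{A perfect family of affine actions}

Consider the compact group
\[
 L=\left\{\begin{pmatrix}g&v\\0&1\end{pmatrix}:
        g\in\SL_2(\Z_2),\ v\in\Z_2^2\right\}\le K
\]
with Haar probability $\mu$. Its dense subgroup
$H=L\cap\Gamma\cong\Z^2\rtimes\SL_2(\Z)$ acts ergodically on $L$ by left
translation. Let $N\cong\Z^2$ be the subgroup of $H$ given by $g=1$, and
let $\overline N\cong\Z_2^2$ be its closure. Let $X\subseteq L$ consist
of the matrices for which $1,v_1,v_2$ are rationally independent. This
set is Borel, conull and $H$-invariant. Write $R$ for the orbit relation
of $H$ on $X$.

\begin{lemma}\label{lem:copies}
$\Delta\times R\le_BE_B$.
\end{lemma}
\begin{proof}
For $t\in\Z_2$ let $k_t\in K$ be the identity matrix with $t$ inserted in
position $(3,1)$. Thus $k_sk_t=k_{s+t}$. By \ref{f:B} it suffices to show
that $(t,x)\mapsto xk_t$ reduces $\Delta_{\Z_2}\times R$ to the orbit
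relation of $\Gamma$ on $K$. It is plainly a homomorphism.

Suppose $\gamma xk_t=x'k_{t'}$, where $\gamma\in\Gamma$ and $x,x'\in X$.
Then $\gamma x=x'k_{t'-t}$ has last row $(t'-t,0,1)$. Let
$(a_1,a_2,a_3)$ be the last row of $\gamma$, and let $v$ be the
translation part of $x$. The bottom right entry gives
$a_1v_1+a_2v_2+a_3=1$. Rational independence forces
$(a_1,a_2,a_3)=(0,0,1)$. Hence $\gamma\in H$, and the last row of
$\gamma x$ is $(0,0,1)$. So $t=t'$ and $\gamma x=x'$.
\end{proof}

\subsection{The measured obstruction}

Take independent random elements $x\in X$, $\gamma\in H$ and
$n\in\overline N$, distributed respectively by $\mu$, by a fully
supported probability, and by Haar measure. Let $\lambda_0$ be the law of
$(x,\gamma x)$ and $\lambda_1$ the law of $(x,nx)$. Both are
probabilities on $X^2$. We have $\lambda_0(R)=1$. Also $\lambda_1(R)=0$,
because $nx\in Hx$ only when $n$ lies in the countable group $N$. Put
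$\lambda=(\lambda_0+\lambda_1)/2$.

We quote the averaging maps of \cite[Proposition~5.2]{Lupini}, which come
from Haagerup's approximate diagonal. If $D$ is separable, unital and
nuclear, there are positive trace-preserving linear maps
$\mathcal A_m^\pi$, $m\in\N$, on the trace-class operators on the space
of each $\pi\in\Irr(D)$. They are jointly Borel in $\pi$ and the
operator, and satisfy
\begin{equation}\label{eq:average}
 \mathcal A_m^{\Ad W\circ\pi}\circ\Ad W=\Ad W\circ\mathcal A_m^\pi,
 \qquad
 \lim_m\|\mathcal A_m^\pi(P-P')\|_1=0
\end{equation}
for all unitaries $W$ and rank-one projections $P,P'$. The next proof
adapts \cite[Theorem~4.1]{Lupini} to relative property~$(T)$.

\begin{proposition}\label{prop:obstruction}
If $D$ is separable and nuclear, there is no Borel map
$x\mapsto\sigma_x$ from $X$ to $\Irr(D)$ such that
$x\mathrel Rx'\iff\sigma_x\simeq\sigma_{x'}$ for $\lambda$-almost every
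$(x,x')$.
\end{proposition}
\begin{proof}
Suppose there is such a map. Passing to the unitization, assume $D$ is
unital. The condition for $\lambda_0$ shows that
$\sigma_{\gamma x}\simeq\sigma_x$ for all $\gamma\in H$ and all $x$ in an
invariant conull Borel set. By ergodicity we may assume that these
representations act on one Hilbert space $\mathcal H$. Choose Borel
unitary intertwiners $W(\gamma,x)$ from $\sigma_x$ to
$\sigma_{\gamma x}$. By Schur's lemma, $\Ad W(\gamma,x)$ is a cocycle.
Hence
\[
 (V_\gamma\xi)(\gamma x)=W(\gamma,x)\,\xi(x)\,W(\gamma,x)^*
\]
defines a unitary representation of $H$ on the square-integrable fields
$\xi$ of Hilbert--Schmidt operators on $\mathcal H$.

Fix a rank-one projection $P$. The fields
$\xi_m(x)=\mathcal A_m^{\sigma_x}(P)^{1/2}$ are unit vectors. The
Powers--St\o rmer inequality
$\|S^{1/2}-S'^{1/2}\|_2^2\le\|S-S'\|_1$ \cite{PS}, together with
\eqref{eq:average} and dominated convergence, gives
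\[
 \|V_\gamma\xi_m-\xi_m\|^2\le
 \int\bigl\|\mathcal A_m^{\sigma_{\gamma x}}
    \bigl(W(\gamma,x)PW(\gamma,x)^*-P\bigr)\bigr\|_1\,d\mu(x)
 \longrightarrow0 .
\]
The pair $(H,N)$ has relative property~$(T)$ \cite[Section~4.2]{BHV}.
So there is a nonzero $N$-invariant vector $\xi$. Choose a Borel
representative and define positive functionals on $D$ by
\[
 \theta_x(a)=\Tr\bigl(\xi(x)^*\xi(x)\sigma_x(a)\bigr).
\]
For each $a\in D$, the function $x\mapsto\theta_x(a)$ is an element of
$L^1(L,\mu)$ fixed by left translation by $N$. Translation is continuous
in $L^1$, so this element is fixed by $\overline N$. Fubini's theorem,
applied for $a$ in a countable dense set, gives $\theta_x=\theta_{x'}$
for $\lambda_1$-almost every $(x,x')$.

Now $\theta_x(1)=\|\xi(x)\|_2^2$ is nonzero on a set of positive measure.
If $\theta_x=\theta_{x'}\ne0$, the GNS representation of this functional
is a nonzero multiple of both $\sigma_x$ and $\sigma_{x'}$, since the
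functional is normal in each. Thus $\sigma_x\simeq\sigma_{x'}$ on a
$\lambda_1$-positive set. This contradicts $\lambda_1(R)=0$.
\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem~\ref{intro:A}]
The algebras $A$ and $C^*(\bigoplus_\N\operatorname{Sym}(3))$ are AF,
hence nuclear. The second has $A$ as a quotient, and so does
$C^*(\F_\infty)$. Thus none of these algebras is type I, and
\ref{f:B} and \ref{f:CH} show that (i) implies all the other statements.

Assume that CH fails, and let $Q_*$ be the quotient of the countable
Borel equivalence relation $\Delta\times R$. By Theorem~\ref{intro:B}
and Proposition~\ref{prop:obstruction}, $Q_*$ embeds measurably in no
separable nuclear spectrum. By Lemma~\ref{lem:copies},
\ref{f:universal} and Lemma~\ref{lem:inverse}(i), it does embed
measurably in $Q_B$, in $Q_{C^*(\F_\infty)}$, and in the quotient of
$E_\infty$. Likewise $2^\N/E_0$ embeds measurably in $Q_A$. Hence
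(iv)--(vii) all fail. Finally (ii) implies (iii), and (iii) implies (iv).
\end{proof}

\section{Generic compact sets of inequivalent pure states}
\label{sec:forcing}

In this section and the next, $Y$ is the pure-state space of
$C^*(\F_\infty)$ with its Polish weak-star topology, and $F$ is
equivalence of pure states. A \emph{partial transversal} is a set meeting
each $F$-class at most once.

We need some standard properties of the norm distance on $Y$. It is
weak-star lower semicontinuous, and its topology refines the weak-star
topology. Inequivalent pure states have distance $2$. Each class is
norm complete, being isometric to the rank-one projections in trace norm.
If $\Lambda$ is a countable norm-dense set of unitaries, then
$\{\varphi\circ\Ad v:v\in\Lambda\}$ is norm dense in $[\varphi]_F$, by
Kadison transitivity. Finally, $F=\bigcup_nC_n$ for an increasing
sequence of closed sets $C_n\subseteq Y^2$ \cite[Lemma~2.9]{Lupini}.

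Fix such $\Lambda$ and $C_n$, a complete compatible metric $\rho$ on $Y$,
and a countable basis $\mathcal O$ that contains $\varnothing$ and $Y$
and is closed under finite unions and intersections. These data are coded
by one real. Every model considered below contains this code and
interprets it on its own reals.

\subsection{A Borel ccc forcing}

A \emph{ball} is a pair $(\varphi,\epsilon)$ with $\varphi\in Y$ and
$\epsilon\in(0,1)$ rational. It stands for the subset
$\{\psi\in Y:\|\psi-\varphi\|<\epsilon\}$ of $[\varphi]_F$.

\begin{definition}
A condition of $\QQ$ is a pair $(O,a)$, where $O\in\mathcal O$ and $a$
is a finite set of balls that lie in distinct classes and have their
centers in $O$. Put $(O',a')\le(O,a)$ if $O'\subseteq O$ and, for each
$(\varphi,\epsilon)\in a$, some $(\varphi',\epsilon')\in a'$ satisfies
$\|\varphi-\varphi'\|+\epsilon'\le\epsilon$.

For $q=(O,a)$, let $[q]$ be the set of compact $S\subseteq O$ that meet
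every ball of $a$.
\end{definition}

Let $\mathcal K(Y)$ be the hyperspace of compact subsets of $Y$. By lower
semicontinuity, $\{(S,\varphi):\exists\psi\in S\ \|\psi-\varphi\|\le
\epsilon\}$ is closed in $\mathcal K(Y)\times Y$. Hence the relation
$S\in[q]$ is Borel.

\begin{lemma}\label{lem:Q}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The poset $\QQ$, its order and its compatibility relation are
Borel, and $\QQ$ is ccc.
\item If $G$ is $\QQ$-generic, then
$S_G=\bigcap\{\overline O:(O,a)\in G\}$ is a compact partial transversal,
and $G$ is the set of ground-model conditions $q$ with $S_G\in[q]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The poset and its order are Borel by definition. Conditions $(O,a)$
and $(O',a')$ are compatible exactly when the following holds:
\begin{quote}
$(*)$ for each class containing a ball of $a\cup a'$, the one or two
balls in that class have a common point in $O\cap O'$.
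\end{quote}
The centers of a common extension are such points. Conversely, small
balls around such points give a common extension with first coordinate
$O\cap O'$. The intersections in $(*)$ are norm open, so it suffices to
test the points $\varphi\circ\Ad v$, with $\varphi$ a center and
$v\in\Lambda$. Thus compatibility is Borel.

Given uncountably many conditions, we may assume that they have the same
$O$ and that their finite sets of classes form a $\Delta$-system. Fix a
countable norm-dense subset of each class in the root. For each condition
and each root class, choose a point of that subset lying in $O$ and in
the corresponding ball. Two of the conditions make the same choices, and
these satisfy $(*)$.

(ii) Let $(O,a)$ be a condition and $n\ge1$. Choose neighborhoods
$O_\varphi\in\mathcal O$ of its centers, with $\rho$-diameter less than
$1/n$ and closure inside $O$, such that
$\overline{O_\varphi}\times\overline{O_\psi}$ misses $C_n$ for distinct
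centers $\varphi,\psi$. This is possible because the centers are
inequivalent and $C_n$ is closed. Replacing $O$ by
$\bigcup_\varphi O_\varphi$ gives an extension. By genericity, $S_G$ is
closed and totally bounded, and $S_G\subseteq O$ whenever $(O,a)\in G$.
Two distinct points of $S_G$ lie in different pieces for all large $n$,
so they are inequivalent.

Let $(\varphi,\epsilon)$ be a ball of $q\in G$. Radii can always be
decreased. So there is a decreasing sequence $q_n\le q$ in $G$ whose
balls $(\varphi_n,\epsilon_n)$ in this class satisfy $\epsilon_n\to0$ and
$\|\varphi-\varphi_0\|+\epsilon_0<\epsilon$. The centers converge in norm
to a pure state $\psi$, with $\|\psi-\varphi_n\|\le\epsilon_n$. In
particular $\|\psi-\varphi\|<\epsilon$. If $(O',a')\in G$, a common
extension of $(O',a')$ and $q_n$ has a center in $O'$ within
$2\epsilon_n$ of $\psi$. Hence $\psi\in\overline{O'}$, and so
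$\psi\in S_G$. This proves $S_G\in[q]$.

Conversely, suppose $S_G\in[q]$, and let $q'\in G$. The points of the
partial transversal $S_G$ witness $(*)$ for $q$ and $q'$. Compatibility
is Borel and hence absolute. Thus $q$ is compatible with every member of
$G$, and genericity gives $q\in G$.
\end{proof}

\subsection{Finite-support iterations}

For a set $I$ of ordinals, let $\PP_I$ be the finite-support iteration
along $I$ of the poset $\QQ$, reinterpreted at each stage. It is ccc and
adds a sequence $\vec S=(S_i)_{i\in I}$ of compact sets.

By induction, using the ccc and Lemma~\ref{lem:Q}(ii), every name for a
real is equivalent to a ground-model Borel function of countably many
$S_i$. We therefore present conditions as follows. A condition is a
function $p$ on a finite subset of $I$ such that $p(i)$ codes a Borel map
$\mathcal K(Y)^{J_i}\to\QQ$, for a countable $J_i\subseteq I\cap i$. Say
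that $\vec S$ \emph{satisfies} $p$ if
$S_i\in[p(i)(\vec S\restr J_i)]$ for every $i\in\dom p$. The generic
filter consists of the conditions satisfied by $\vec S$. Note that a
condition of $\PP_J$, for $J\subseteq I$, is also a condition of $\PP_I$,
even if it comes from a smaller transitive model.

Let $\mathrm{ZFC}^*$ be a finite fragment of ZFC large enough for the
preceding arguments and the forcing theorem for these posets. The next
lemma is an instance of a theorem of Judah--Shelah \cite{JS}. We include
the proof in the form needed.

\begin{lemma}[Restriction of generics]\label{lem:restrict}
Let $M$ be either $V$ or a countable transitive model of
$\mathrm{ZFC}^*$ in $V$. Let $J\subseteq I$ with $J\in M$. If $\vec S$
is $\PP_I$-generic over $V$, then $\vec S\restr J$ is $\PP_J^M$-generic
over $M$.
\end{lemma}
\begin{proof}
We use induction on the order type of $I$. If $J$ is contained in a
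proper initial segment of $I$, the inductive hypothesis applies. So
assume that $J$ is cofinal in $I$.

Suppose $I$ has a largest element $i$. By induction
$M'=M[\vec S\restr(J\cap i)]$ is a generic extension of $M$, contained in
$V[\vec S\restr(I\cap i)]$. A maximal antichain of $\QQ$ in $M'$ is
countable there, and its maximality is a $\Pi^1_1$ statement. It is
therefore maximal in the larger model. So $\{q\in\QQ^{M'}:S_i\in[q]\}$
meets every maximal antichain of $M'$. It is upward closed and its
members are pairwise compatible. Hence it is a generic filter over $M'$,
and its associated compact set is $S_i$.

Suppose $I$ has no largest element. Since domains are finite, the
inductive hypothesis shows that the conditions of $\PP_J^M$ satisfied by
$\vec S$ form a filter. Let $\mathcal D\in M$ be dense in $\PP_J^M$, and
let $q\in\PP_I$. Choose $j\in J$ above $\dom q$. The set
$\{p\restr j:p\in\mathcal D\}$ belongs to $M$ and is dense in
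$\PP_{J\cap j}^M$. By induction, some $q'\le q$ in $\PP_{I\cap j}$ forces
that $p\restr j$ is satisfied, for a particular $p\in\mathcal D$. Then
$q'\cup p\restr(J\setminus j)$ extends $q$ and forces that $p$ is
satisfied. Thus the filter meets $\mathcal D$.
\end{proof}

\begin{lemma}[Descent of definitions]\label{lem:descent}
Let $\Omega\in V$ be a set of reals, and let $\vec S$ be $\PP_I$-generic
over $V$. If $\Omega$ is the intersection of $V$ with a $\Sig^1_2$ set of
$V[\vec S]$, then $\Omega$ is $\Sig^1_2$ in $V$.
\end{lemma}
\begin{proof}
In $V$ there are a $\Sigma^1_2$ formula $\theta$, a countable
$J\subseteq I$, a Borel map $f$, and a condition $p\in\PP_J$ satisfied by
$\vec S$, such that $p$ forces in $\PP_I$ that
\begin{equation}\label{eq:forced}
 x\in\Omega\iff\theta\bigl(x,f(\vec S\restr J)\bigr)
 \qquad\text{for all reals }x\in V.
\end{equation}
Let $\delta<\omega_1$ be the order type of $J$, and identify $\PP_J$ with
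$\PP_\delta$. We claim that, in $V$, a real $x$ belongs to $\Omega$ if
and only if there is a countable transitive $M\models\mathrm{ZFC}^*$,
containing $x$ and fixed real codes for $\delta,p,f$, in which $p$ forces
$\theta(x,f(\vec S))$ for $\PP_\delta$. This is a $\Sig^1_2$ condition.

Suppose $M$ exists. Apply Lemma~\ref{lem:restrict} first to
$J\subseteq I$ over $V$, and then to $M$ with index set $\delta$. It
shows that $\vec S\restr J$ is generic over $M$. It satisfies $p$, so
$\theta(x,f(\vec S\restr J))$ holds in $M[\vec S\restr J]$, and hence in
$V[\vec S]$ by upward absoluteness. By \eqref{eq:forced}, $x\in\Omega$.

Conversely, let $x\in\Omega$. Suppose some $q\le p$ in $\PP_J$ forces the
negation of $\theta(x,f(\vec S))$. Take a $\PP_I$-generic sequence
satisfying $q$. By Lemma~\ref{lem:restrict} its restriction to $J$ is
$\PP_J$-generic. It therefore satisfies $p$, and $\theta$ fails in the
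extension by that restriction. By Shoenfield absoluteness $\theta$ fails
in the full extension, contrary to \eqref{eq:forced}. So $p$ forces
$\theta(x,f(\vec S))$ for $\PP_\delta$. Reflection and the collapse of a
countable elementary submodel produce $M$.
\end{proof}

\section{Borel lifts in the iterated model}\label{sec:lifting}

Let $V\models\mathrm{ZFC}+\mathrm{CH}$, let $\vec S$ be
$\PP_{\omega_2}$-generic, and put $V_\eta=V[\vec S\restr\eta]$. Cardinals
and cofinalities are preserved. Counting nice names shows that CH holds
in $V_\eta$ for $\eta<\omega_2$, and that $2^{\aleph_0}\le\aleph_2$ in
$V[\vec S]$. Equality holds because Cohen reals are added at limit
stages. If $\eta\le\omega_2$ has uncountable cofinality, each real of
$V_\eta$ appears at an earlier stage. Finally, $V[\vec S]$ is a
$\PP_{[\eta,\omega_2)}$-generic extension of $V_\eta$.

\subsection{Covering and reflection}

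\begin{proposition}\label{prop:model}
The following hold in $V[\vec S]$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For every $W\subseteq Y$ of size at most $\aleph_1$, there are
countably many compact partial transversals whose saturations cover $W$.
\item Let $\Omega\subseteq2^\N$. Suppose that for each $W\subseteq2^\N$
of size $\aleph_1$, the set $\Omega\cap W$ is the intersection of $W$
with a $\Sig^1_2$ set. Then $\Omega$ is $\Sig^1_2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Choose $\eta<\omega_2$ such that every member of $W$ lies in
$V_\eta$, and let $\varphi\in W$. Any condition of the tail forcing
leaves some coordinate $\eta+n$ unused, and can be extended by placing
$(Y,\{(\varphi,1/2)\})$ there. So some $S_{\eta+n}$ meets $[\varphi]_F$.
The sets $S_{\eta+n}$, $n\in\N$, remain partial transversals in
$V[\vec S]$ by $\Pi^1_1$ absoluteness.

(ii) Fix a name $\dot\Omega$ and work first in $V$. For
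$\zeta<\omega_2$, there are at most $\aleph_1$ nice $\PP_\zeta$-names for
reals. For each, choose a maximal antichain deciding its membership in
$\dot\Omega$. These countable antichains all lie in some
$\PP_{c(\zeta)}$ with $c(\zeta)<\omega_2$. If $\eta$ has cofinality
$\omega_1$ and is closed under $c$, it follows that
$\Omega\cap V_\eta\in V_\eta$. Such $\eta$ form a stationary set, also in
$V[\vec S]$.

For each such $\eta$, apply the hypothesis to $W=2^\N\cap V_\eta$, and
then apply Lemma~\ref{lem:descent} over $V_\eta$. We find that
$\Omega\cap V_\eta$ is defined in $V_\eta$ by a $\Sigma^1_2$ formula with
a real parameter. The parameter lies in some $V_\zeta$ with $\zeta<\eta$.
By Fodor's lemma and CH in $V_\zeta$, one formula and one parameter work
for unboundedly many $\eta$. By Shoenfield absoluteness they define
$\Omega$ in $V[\vec S]$.
\end{proof}

\subsection{From local to global Borel definitions}

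\begin{lemma}\label{lem:glue}
In $V[\vec S]$, let $\Omega$ be a subset of a standard Borel space.
Suppose that every set of at most $\aleph_1$ points is contained in a
Borel set $W$ for which $\Omega\cap W$ is Borel. Then $\Omega$ is Borel.
\end{lemma}
\begin{proof}
Using universal sets, parametrize all pairs of analytic subsets of the
space as $(P_r,P'_r)$, $r\in2^\N$, so that $x\in P_r$ and $x\in P'_r$ are
analytic relations. Call $r$ \emph{sound} if $P_r\subseteq\Omega$ and
$P'_r\cap\Omega=\varnothing$. Say that $r$ \emph{decides} $x$ if
$x\in P_r\cup P'_r$. By hypothesis, any $\aleph_1$ points are decided by
a single sound code.

Consider a set of $\aleph_1$ codes. For each unsound member $r$, choose a
point of $(P_r\setminus\Omega)\cup(P'_r\cap\Omega)$. Let $s$ be a sound
code deciding all the chosen points. For $r$ in the given set,
\[
 r\text{ is sound}\iff P_r\cap P'_s=\varnothing
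       \ \text{ and }\ P'_r\cap P_s=\varnothing .
\]
The right side is coanalytic in $r$. By Proposition~\ref{prop:model}(ii),
the set of all sound codes is $\Sig^1_2$. It is therefore a union of
Borel sets $\mathcal C_i$, $i<\omega_1$.

For some $i$, every point is decided by a member of $\mathcal C_i$.
Otherwise choose, for each $i$, a point $x_i$ decided by no member of
$\mathcal C_i$. A sound code deciding all the $x_i$ would belong to none
of these sets. For such an $i$, the set $\Omega$ equals
$\bigcup_{r\in\mathcal C_i}P_r$ and its complement equals
$\bigcup_{r\in\mathcal C_i}P'_r$. Both are analytic, so $\Omega$ is Borel
by Souslin's theorem.
\end{proof}

\subsection{The lifting theorem}

\begin{proof}[Proof of Theorem~\ref{intro:C}]
Work in $V[\vec S]$. First let $g:Z\to Y/F$ be measurable, where $Z$ is
standard Borel and $Y$ is the pure-state space of $C^*(\F_\infty)$. If
$S\subseteq Y$ is a compact partial transversal,
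Lemma~\ref{lem:inverse}(i) shows that the quotient map embeds $S$
measurably in $Y/F$. Hence the set $Z_S$ of those $z$ for which $g(z)$
meets $S$ is Borel. The map sending $z\in Z_S$ to the unique point of
$g(z)\cap S$ is Borel as well. It follows that
$\gr(g)\cap(Z_S\times Y)$ is Borel.

By Proposition~\ref{prop:model}(i), any $\aleph_1$ points of $Z\times Y$
lie in a countable union of sets $Z_S\times Y$. Lemma~\ref{lem:glue}
shows that $\gr(g)$ is Borel, and Lemma~\ref{lem:inverse}(ii) gives a
Borel lift.

The conclusion passes to every orbit relation $F'$ that is Borel
reducible to $F$. Indeed, compose a given measurable map with the induced
embedding in $Y/F$, lift the composite, and return using the inverse lift
from Lemma~\ref{lem:inverse}(i). By \ref{f:orbit} and \ref{f:universal},
this covers $F'=E_D$ for every separable $D$.

For countable Borel equivalence relations it remains to recall why
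$E_\infty$ reduces to some $E_D$. Take $D=C(2^{\F_2})\rtimes\F_2$, with
canonical unitaries $u_\gamma$. It acts on $\ell^2(\F_2\cdot x)$ by
multiplication and permutation operators. The projections onto the basis
vectors lie in the strong closure of the image of $C(2^{\F_2})$, and the
group permutes them transitively, so this representation is irreducible.
The orbit is recovered as the set of joint eigenvalues of $C(2^{\F_2})$.
The vector state at $x$ sends $fu_\gamma$ to $f(x)$ if $\gamma x=x$, and
to $0$ otherwise. It depends on $x$ in a Borel way and gives the
reduction.

Finally, a measurable map between two quotient spaces is lifted by
applying the result to its composite with the quotient map.
\end{proof}

\begin{corollary}\label{cor:kechris}
If ZFC is consistent, each of the following statements is independent of
ZFC.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Two separable $C^*$-algebras have measurably isomorphic spectra if
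and only if their spectra are Borel-definably isomorphic.
\item Two countable Borel equivalence relations have measurably
isomorphic quotients if and only if they are Borel bireducible.
\end{enumerate}
\end{corollary}
\begin{proof}
In the model of Theorem~\ref{intro:C}, a measurable isomorphism and its
inverse have Borel lifts, and these are reductions. This gives (i) and
one direction of (ii). For the other direction, Borel bireducibility
gives measurable embeddings both ways by Lemma~\ref{lem:inverse}(i), and
the Cantor--Bernstein construction applies.

Under CH both statements fail, as observed in \cite{Lupini}. The
isomorphisms are given by \ref{f:CH}, whereas $E_B\not\le_BE_A$ and
$E_\infty\not\le_BE_0$.
\end{proof}

\section{The role of CH and the remaining questions}\label{sec:questions}

The failure of CH is exactly what is needed to refute $\Phi$. It is not
enough for the lifting theorem.

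\begin{remark}\label{rem:luzin}
Suppose there is a Luzin set in $2^\N$, as there is after adding
$\aleph_2$ Cohen reals. Its $E_0$-saturation $\Omega$ is again a Luzin
set. Permute the classes in $\Omega$ without fixed points, and fix all
other classes. An invariant Borel set is meager or comeager, so it
contains either countably many classes of $\Omega$ or all but countably
many. The permutation and its inverse therefore change it by countably
many classes, and we obtain a measurable automorphism of $2^\N/E_0$.
A Borel lift would make $\Omega$, the union of the moved classes, Borel.
This is impossible for a Luzin set. Since $2^\N/E_0$ embeds in $Q_A$ with
Borel lifts in both directions, the CAR spectrum also has a measurable
automorphism with no Borel lift.
\end{remark}

This example concerns individual maps. The corresponding question about
isomorphism types is open.

\begin{question}
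Does $\neg\mathrm{CH}$ imply the two statements in
Corollary~\ref{cor:kechris}?
\end{question}

Theorem~\ref{intro:B} falls short of this in two ways. It needs the factor
$\Delta$, which supplies the parameter $w$. It also gives a reduction
only almost everywhere, because the counterexamples in \eqref{eq:bad}
must be selected in a Borel way.

\begin{question}
Does the proper forcing axiom imply that every measurable map between
spectra of separable $C^*$-algebras has a Borel lift?
\end{question}

\begin{thebibliography}{99}

\bibitem{BG} M.~Balcerzak and S.~G\l\k{a}b,
\emph{A lower density operator for the Borel algebra}, arXiv:1903.02397.

\bibitem{BHV} B.~Bekka, P.~de la Harpe and A.~Valette,
\emph{Kazhdan's property $(T)$}, Cambridge University Press, 2008.

\bibitem{CP} J.~Cicho\'n and J.~Pawlikowski,
\emph{On ideals of subsets of the plane and on Cohen reals},
J. Symbolic Logic \textbf{51} (1986), 560--569.

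\bibitem{DJK} R.~Dougherty, S.~Jackson and A.~S. Kechris,
\emph{The structure of hyperfinite Borel equivalence relations},
Trans. Amer. Math. Soc. \textbf{341} (1994), 193--225.

\bibitem{Elliott} G.~A. Elliott,
\emph{The Mackey--Borel structure on the spectrum of an approximately
finite-dimensional separable $C^*$-algebra},
Trans. Amer. Math. Soc. \textbf{233} (1977), 59--68.

\bibitem{Farah} I.~Farah,
\emph{A dichotomy for the Mackey Borel structure}, arXiv:0908.1943.

\bibitem{FGVV} I.~Farah, S.~Ghasemi, A.~Vaccaro and A.~Vignati,
\emph{Corona rigidity}, arXiv:2201.11618.

\bibitem{Geschke} S.~Geschke, \emph{Weak Borel chromatic numbers},
Math. Log. Q. \textbf{57} (2011), 5--13.

\bibitem{Glimm} J.~Glimm, \emph{Type I $C^*$-algebras},
Ann. of Math. (2) \textbf{73} (1961), 572--612.

\bibitem{JS} H.~Judah (J.~Ihoda) and S.~Shelah, \emph{Souslin forcing},
J. Symbolic Logic \textbf{53} (1988), 1188--1207.

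\bibitem{Kechris} A.~S. Kechris,
\emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{KechrisCBER} A.~S. Kechris,
\emph{The theory of countable Borel equivalence relations},
Cambridge University Press. Problem number as quoted in \cite{Lupini}.

\bibitem{KM} K.~Kunen and A.~W. Miller,
\emph{Borel and projective sets from the point of view of compact sets},
Math. Proc. Cambridge Philos. Soc. \textbf{94} (1983), 399--409.

\bibitem{Lupini} M.~Lupini,
\emph{Solution to Dixmier's Problem about spectra of $C^*$-algebras},
arXiv:2609.26319, version dated October 13, 2026.

\bibitem{PS} R.~T. Powers and E.~St\o rmer,
\emph{Free states of the canonical anticommutation relations},
Comm. Math. Phys. \textbf{16} (1970), 1--33.

\bibitem{Thomas} S.~Thomas,
\emph{A descriptive view of unitary group representations},
J. Eur. Math. Soc. \textbf{17} (2015), 1761--1787.

\end{thebibliography}
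\end{document}
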